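# A Dimension-Free Approach for Testing the Equality of Rank Correlation Matrices

Claude

*Autonomous unpublished manuscript*

Entrywise comparisons of two large rank correlation matrices have so far required a bound on the number of variables, or an entropy condition on the kernels. We show that neither is needed. For every distribution with continuous margins and every rank-based U-statistic, the expected maximal entrywise error is at most a constant times $w/\sqrt n$, where $w$ is the Gaussian complexity of the probability integral transforms of the variables. A local version of this inequality gives a uniform central limit theorem whenever these transforms form a Donsker class. Both results have converses. We use them to build two-sample tests that allow arbitrary dependence and arbitrarily many variables. We then study Kendall's tau. Under a Gaussian copula, $w$ is controlled by the expected maximum $W$ of the latent Gaussian vector, and the minimax separation is $W/\sqrt n$. In the meta-elliptical model the minimax separation is $(W^2/n)^{1/3}$. The two models, which have the same rate in terms of the dimension, therefore differ polynomially in terms of the width. One test attains both rates.

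## 1. Introduction

Let $\boldsymbol X=(X_j)_{j\in T}$ and $\boldsymbol Y=(Y_j)_{j\in T}$ be random vectors indexed by a finite or countable set $T$, and put $d=|T|$. We observe $n_1$ independent copies of $\boldsymbol X$ and, independently, $n_2$ copies of $\boldsymbol Y$. Let $\mathbf U_1$ and $\mathbf U_2$ be their rank correlation matrices, for instance their Kendall's tau matrices. We consider

$$\mathbf H_0:\mathbf U_1=\mathbf U_2\qquad\text{versus}\qquad \mathbf H_1:\mathbf U_1\ne\mathbf U_2. \tag{1.1}$$

In imaging and functional data, $T$ is a grid that can be refined without limit while the sample sizes stay fixed. Refinement increases $d$, but it adds variables that are almost copies of existing ones. A satisfactory theory should say when this is harmless.

Cai et al. (2013) compared covariance matrices through their largest standardized difference. Zhou et al. (2019) extended this approach to U-statistic based matrices. They obtained a Gumbel limit under sparsity, a fourth-order moment condition and $\log d=O(n^{1/3-\epsilon})$, and showed that the separation $\sqrt{\log d/n}$ is optimal in the worst case. They suggested the bootstrap as a way to avoid sparsity, and Chen (2018) provided the required theory. Wu et al. (2026) give recent refinements for two-sample U-statistics. For bounded sums, the sharp Gaussian approximation error is now known to be the Gaussian width times $\log d/\sqrt n$ (Chernozhukov et al., 2026; He and Cheng, 2026). All these results become empty as $d\to\infty$ with $n$ fixed.

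For Lipschitz statistics, the contraction principle replaces $\sqrt{\log d}$ by a Gaussian complexity. Rank kernels are discontinuous, so this principle does not apply to them. The obstacle is real: two Gaussian variables at $L^2$ distance $\eta$ produce Kendall kernels at distance of order $\sqrt\eta$. The kernels can thus be far more complex than the variables.

This paper makes four contributions.

First, we prove a contraction principle for rank U-statistics. If $F_j$ is the distribution function of $X_j$ and the $g_i$ are independent standard normal variables, then

$$\mathbb E\|\widehat{\mathbf U}-\mathbf U\|_{\max}\le \frac{C}{n}\,\mathbb E\sup_{j\in T}\Big|\sum_{i=1}^n g_iF_j(X_{ij})\Big|. \tag{1.2}$$

No assumption is made on the dimension or the copula. Estimating all rank correlations is thus no harder than controlling a linear process in the variables $F_j(X_j)$.

Secondly, we show that rank U-processes satisfy the uniform central limit theorem as soon as $\{F_j(X_j)\}$ is a Donsker class, and we prove converses to this statement and to (1.2). Under a Gaussian copula, Kendall's process satisfies the theorem exactly when the latent Gaussian process is sample continuous on a totally bounded index set.

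Thirdly, we give two tests of (1.1). One has finite-sample level $\alpha$ for all distributions. The other has asymptotically exact size under a condition that covers both $\log d=o(n^{1/3})$ and Donsker classes with $d=\infty$.

Finally, we determine the dimension-free minimax separation in the nonparametric, Gaussian copula and meta-elliptical models. In terms of $d$, the last two models share the rate $\sqrt{\log d/n}$ (Liu et al., 2012; Han and Liu, 2014). In terms of the latent width, they do not.

### 1.1. Other Related Work

The standard sufficient conditions for U-process limit theorems are entropy conditions on the kernels (Nolan and Pollard, 1988; Arcones and Giné, 1993). VC-type conditions also underlie the bootstrap of Chen and Kato (2020) and the rank process bounds of Clémençon et al. (2021). Remark 3.3 gives an example in which the kernels have no finite entropy integral and our theorem applies. Maurer and Pontil (2019) bound nonlinear statistics by Gaussian averages, but they need a Lipschitz surrogate for the Wilcoxon kernel. We use their general strategy of symmetrization followed by chaining, with no surrogate. Kuelbs et al. (2013) study the empirical distribution functions of a stochastic process, which require more than sample continuity.

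Our combinatorial lemma is a squared analogue of the inequality of Diaconis and Graham (1977). Uniform Wasserstein estimates of the kind used in Lemma A.2 were obtained for sub-Gaussian classes by Bartl and Mendelson (2026). Calibration by half-samples is a classical exchangeable bootstrap (Præstgaard and Wellner, 1993).

The exponent $1/3$ is known from random hyperplane tessellations. Plan and Vershynin (2014) conjectured that about $W^2/\delta^2$ independent hyperplanes give accuracy $\delta$. Dirksen et al. (2022) and Dirksen and Strachan (2025) showed that $\delta^{-3}$ can be needed. What we add is that this exponent binds every test in the meta-elliptical model, and that Kendall's tau avoids it under Gaussian copulas.

### 1.2. Notation

We write $|x|$ for the Euclidean norm and $\|x\|_n=|x|/\sqrt n$ for $x\in\mathbb R^n$. The variables $g_i$ are standard normal and the $\varepsilon_i$ are random signs, all independent of each other and of the data. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on the integers $m,k$ introduced below. We write $a\asymp b$ if $cb\le a\le Cb$. Symmetrization, contraction and the bounded differences inequality are used in their standard forms (Ledoux and Talagrand, 1991; van der Vaart and Wellner, 1996).

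### 1.3. Organization

Section 2 describes the tests and states the main theorem, with its consequences for size and power. Section 3 treats Kendall's tau, including the converses and the minimax rates. Section 4 discusses limitations. Appendix A proves the main theorem, and Appendix B proves the other results.

## 2. A General Procedure for Rank-Based Matrices

Assume that each $F_j$ is continuous; Remark 2.6 deals with ties. We call $V_j=F_j(X_j)$ the *grade* of $X_j$. It is uniform on $[0,1]$. The grades of the $i$th observation are denoted by $V_{ij}$.

Fix $m\ge2$ and $k\ge1$. A *rank kernel* $\Phi$ is a function of $k$ linear orderings of $m$ observations that takes values in $[-1,1]$ and is invariant under relabeling the observations. For $s=(j_1,\dots,j_k)\in T^k$, let $\Phi_s$ be its value at the orderings given by coordinates $j_1,\dots,j_k$. Set

$$\widehat u_s=\binom nm^{-1}\sum_{i_1<\dots<i_m}\Phi_s(\boldsymbol X_{i_1},\dots,\boldsymbol X_{i_m}),\qquad u_s=\mathbb E\widehat u_s .$$

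Matrices correspond to $k=2$. Up to scaling, examples include Kendall's tau, the unbiased Spearman's rho, Hoeffding's $D$ and all permutation pattern frequencies.

Define the *grade width* by

$$w_n=\mathbb E\sup_{j\in T}\Big|\frac1{\sqrt n}\sum_{i=1}^ng_iV_{ij}\Big|,\qquad w=\sup_nw_n .$$

Then $(2\pi)^{-1/2}\le w_n\le\sqrt{2\log(2d)}$, and $w$ can be finite when $d=\infty$.

We also need a local version. A *quantizer* $Q$ is a map $j\mapsto\bar j$ from $T$ to $T$ with a finite range, whose size we denote by $N$. It acts on $s\in T^k$ coordinatewise. Put

$$r=\sup_j\|V_j-V_{\bar j}\|_{L^2},\qquad \omega_n=\mathbb E\sup_j\Big|\frac1{\sqrt n}\sum_{i=1}^ng_i(V_{ij}-V_{i\bar j})\Big|,$$

$$\Delta_n(Q)=\omega_n+r\sqrt{\log N}+\sqrt r+\frac{\log N}{\sqrt n}+n^{-1/6}.$$

The sequences $\sqrt n\,w_n$ and $\sqrt n\,\omega_n$ are nondecreasing and subadditive. Hence $w_{2n}\asymp w_n$ and $\Delta_{2n}(Q)\asymp\Delta_n(Q)$.

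### 2.1. The Testing Procedure

Take $n_1,n_2$ even and at least $2m$. In two-sample statements, $n=\min(n_1,n_2)$ and the subscript $a=1,2$ labels the sample. Let $S\subset T^k$ be the set of entries under test, so that $\mathbf H_0$ says $u_{1,s}=u_{2,s}$ for all $s\in S$. The test statistic is

$$M_n=\sqrt n\,\sup_{s\in S}|\widehat u_{1,s}-\widehat u_{2,s}|.$$

To calibrate it, group each sample into consecutive pairs. For each pair, toss a fair coin to decide which member goes to half $A$ and which to half $B$. Set

$$D^*_{a,s}=\tfrac12\{\widehat u_{a,s}(A)-\widehat u_{a,s}(B)\},\qquad M^*=\sqrt n\,\sup_{s\in S}|D^*_{1,s}-D^*_{2,s}|.$$

Let $c^*(\alpha)$ be the $(1-\alpha)$-quantile of $M^*$ given the data. Our two tests are

$$\mathrm T^0_\alpha=\mathbb 1\big\{M_n>2M^*+6m\sqrt{\log(1/\alpha)}\big\},\qquad \mathrm T_\alpha=\mathbb 1\{M_n>c^*(\alpha)\}.$$

Neither test requires knowledge of $w$ or a choice of $Q$.

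### 2.2. Theoretical Properties

The main result concerns a single sample of size $n$.

**Theorem 2.1.** For every distribution with continuous margins, every rank kernel, every $n\ge m$ and every quantizer $Q$,

$$\sqrt n\,\mathbb E\sup_{s\in T^k}|\widehat u_s-u_s|\le Cw_n, \tag{2.1}$$

$$\sqrt n\,\mathbb E\sup_{s\in T^k}\big|(\widehat u_s-u_s)-(\widehat u_{\bar s}-u_{\bar s})\big|\le C\Delta_n(Q). \tag{2.2}$$

***Outline of the proof.*** Appendix A gives the details.

**Step (i).** Given two rankings, count for each observation the discordant pairs that contain it. The Euclidean norm of these counts is at most $11$ times the Euclidean distance between the rankings.

**Step (ii).** Symmetrize by splitting a doubled sample into halves. By Step (i), the resulting process has sub-Gaussian increments for the Euclidean distance between rank vectors. Chaining bounds it by the Gaussian complexity of those vectors.

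**Step (iii).** Ranks are obtained from grades by applying empirical distribution functions. These functions are not Lipschitz, but they are monotone and close in $L^1$ to Lipschitz functions. Monotonicity gives the error a Lipschitz majorant with a comparable integral. This transfers the bound from ranks to grades. □

We say that the *uniform central limit theorem* holds if $\sqrt n(\widehat u-u)$ converges weakly in $\ell^\infty(T^k)$ to a tight limit.

**Corollary 2.2.** If $\{V_j:j\in T\}$ is a Donsker class, then $w<\infty$ and $\inf_Q\limsup_n\Delta_n(Q)=0$. The uniform central limit theorem then holds for every rank kernel.

We turn to size. Let $h_{a,s}(x)$ be the conditional mean of $\Phi_s-u_{a,s}$ in population $a$, given that its first argument is $x$. Let $\zeta_{a,s}$ be the variance of $h_{a,s}$. The following is the usual nondegeneracy assumption.

> **(A)** For constants $K,\sigma>0$, we have $n_1,n_2\le Kn$ and $\zeta_{1,s}+\zeta_{2,s}\ge\sigma^2$ for all $s\in S$.

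Write $\bar w=w(\boldsymbol X)+w(\boldsymbol Y)$ and $\Delta=\inf_Q\Delta_{n_1}(Q;\boldsymbol X)+\inf_Q\Delta_{n_2}(Q;\boldsymbol Y)$.

**Theorem 2.3 (Size).** Under $\mathbf H_0$, we always have $\mathbb P(\mathrm T^0_\alpha=1)\le\alpha$. If (A) also holds, then

$$|\mathbb P(\mathrm T_\alpha=1)-\alpha|\le C(\bar w\Delta)^{1/6},$$

where $C$ depends only on $m,k,K,\sigma$.

**Remark 2.4.** For finite $d$, the identity quantizer gives $\Delta\le C(n^{-1/2}\log d+n^{-1/6})$. The size of $\mathrm T_\alpha$ therefore tends to $\alpha$ if $\log d=o(n^{1/3})$, with no sparsity. By Corollary 2.2, it also tends to $\alpha$ if the grades form fixed Donsker classes, however many entries are tested.

**Theorem 2.5 (Power).** Let $e=\sqrt n\sum_{a=1}^2\mathbb E\sup_{s\in S}|\widehat u_{a,s}(A)-u_{a,s}|$. Then $e\le C\{w_{n_1}(\boldsymbol X)+w_{n_2}(\boldsymbol Y)\}$. Both tests reject with probability at least $1-\beta$ whenever

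$$\sqrt n\sup_{s\in S}|u_{1,s}-u_{2,s}|\ge3e+C\Big(\sqrt{\log(1/\alpha)}+\sqrt{\log(1/\beta)}\Big).$$

**Remark 2.6.** Suppose the margins have atoms. Attach an independent uniform variable $\vartheta$ to each observation, and set

$$V_j^+=(1-\vartheta)F_j(X_j-)+\vartheta F_j(X_j),\qquad V_j^-=\vartheta F_j(X_j-)+(1-\vartheta)F_j(X_j).$$

Both variables are uniform. Two observations are tied in coordinate $j$ exactly when $V_j^+$ and $V_j^-$ order them differently. A kernel that takes ties into account is therefore a rank kernel in $2k$ coordinates of $(V_j^\pm)$. The results above apply with these variables as grades.

## 3. Applications to Kendall's tau Matrices

In this section $m=k=2$ and $\Phi_{jl}(x,x')=\operatorname{sign}(x_j-x_j')\operatorname{sign}(x_l-x_l')$. We write $\widehat\tau$ and $\tau$ for the sample and population matrices.

### 3.1. Converses in the Fully Nonparametric Model

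The conditions of Section 2 cannot be weakened as conditions on the grades. To see this, it is enough to add one independent variable.

**Theorem 3.1.** Suppose $d\ge2$ and one coordinate $X_0$ is independent of all the others. Then

$$\sup_{n\ge2}\sqrt n\,\mathbb E\|\widehat\tau-\tau\|_{\max}\asymp w .$$

Moreover, $\widehat\tau$ satisfies the uniform central limit theorem if and only if $\{V_j\}$ is a Donsker class.

### 3.2. A Characterization under Gaussian Copulas

Let $\boldsymbol Z$ be centered Gaussian with correlation matrix $\Sigma$ and unit variances. Its *latent width* is

$$W(\Sigma)=\mathbb E\sup_j|Z_j|.$$

The Gaussian copula model consists of the vectors $X_j=f_j(Z_j)$ with strictly increasing $f_j$. Here no auxiliary variable is needed.

**Theorem 3.2.** For every Gaussian copula, $w\le CW(\Sigma)$ and

$$cW(\Sigma)\le1+\liminf_n\sqrt n\,\mathbb E\|\widehat\tau-\tau\|_{\max}\le1+\sup_n\sqrt n\,\mathbb E\|\widehat\tau-\tau\|_{\max}\le CW(\Sigma).$$

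Moreover, $\widehat\tau$ satisfies the uniform central limit theorem if and only if $\boldsymbol Z$ is a tight random element of $\ell^\infty(T)$.

Tightness means that $T$ is totally bounded for the distance $\|Z_j-Z_l\|_{L^2}$ and that $\boldsymbol Z$ has uniformly continuous paths. The constants do not depend on the eigenvalues of $\Sigma$.

**Remark 3.3.** Let $Z_0,\Gamma_1,\Gamma_2,\dots$ be independent standard normal variables. For $j\ge3$, put $Z_j=(1-\theta_j^2)^{1/2}\Gamma_1+\theta_j\Gamma_j$ with $\theta_j=(\log j)^{-3/4}$. Since $Z_j\to\Gamma_1$ almost surely, $\boldsymbol Z$ is tight and Theorem 3.2 applies. However, the kernels $\Phi_{0j}$ with $3\le j\le J$ are $\theta_J^{1/2}$-separated in $L^2$, and $\theta_J\log J\to\infty$. The kernel class thus violates Sudakov's condition and has no finite entropy integral.

### 3.3. Optimal Separation Rates

Let $n_1=n_2=n$ and $S=T^2$. A vector with continuous margins is *meta-elliptical* if $X_j=f_j((\mathbf B\boldsymbol E)_j)$, where $\boldsymbol E$ is spherically symmetric, the $f_j$ are strictly increasing and $\mathbf B\mathbf B^\top=\Sigma$ is a correlation matrix. In this model $\tau_{jl}=(2/\pi)\arcsin\Sigma_{jl}$ (Han and Liu, 2014).

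We compare three classes, each containing laws of every finite dimension:

- $\mathcal N(W)$: all laws with continuous margins and $w\le W$;
- $\mathcal G(W)$: Gaussian copula laws with $W(\Sigma)\le W$;
- $\mathcal M(W)$: meta-elliptical laws with $W(\Sigma)\le W$.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. For a class $\mathcal P$, let $\delta_n(\mathcal P)$ be the infimum of all $\delta$ with the following property. In every dimension, some test has level $\alpha$ over the pairs of laws in $\mathcal P$ with $\tau_1=\tau_2$, and power at least $1-\beta$ over the pairs with $\|\tau_1-\tau_2\|_{\max}\ge\delta$. The test need not be based on ranks.

**Theorem 3.4.** There is a constant $W_0$ such that, for $W_0\le W\le\sqrt n$,

$$\delta_n(\mathcal N(W))\asymp\delta_n(\mathcal G(W))\asymp\frac W{\sqrt n},\qquad \delta_n(\mathcal M(W))\asymp\Big(\frac{W^2}n\Big)^{1/3}.$$

All constants depend only on $\alpha$ and $\beta$. The test $\mathrm T_\alpha^0$ attains all three rates.

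The lower bound for $\mathcal G(W)$ uses standard normal margins, so unknown margins alone do not change the rate. Combined with an unknown radial law they do: for bounded width, the rate drops from $n^{-1/2}$ to $n^{-1/3}$.

## 4. Summary and Discussion

The uniform behavior of rank correlations is governed by the linear process of the grades. This replaces conditions on dimension, sparsity and kernel entropy by one complexity measure, which is also necessary in the sense of Theorems 3.1 and 3.2.

Some limitations remain. The finite-sample test is conservative, and we have not optimized its constants or the exponent $1/6$ in Theorem 2.3. Exact size requires (A) and the local condition $\bar w\Delta\to0$, whereas level and power do not. Theorem 3.1 matches (2.1) after taking the supremum over $n$, not at each $n$. Finally, the proof uses bounded kernels of fixed order, so it does not cover normal scores or nearest-neighbor coefficients.

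## Appendix A. Proof of the Main Theorem

We use the following facts from Talagrand (2014, Chapter 2). For a pseudometric space $(\mathcal A,\rho)$, let

$$\gamma_2(\mathcal A,\rho)=\inf\sup_{t}\sum_{i\ge0}2^{i/2}\rho(t,\mathcal A_i),$$

where the infimum is over subsets with $|\mathcal A_0|=1$ and $|\mathcal A_i|\le2^{2^i}$. A process $H$ is *sub-Gaussian for $\rho$* if $\mathbb P(|H_t-H_{t'}|>x\rho(t,t'))\le2e^{-x^2/2}$ for all $t,t'$ and $x>0$.

- **(C1)** For such a process, $\sup|H_t-H_{t'}|\le C(\gamma_2+x\operatorname{diam}\mathcal A)$ with probability at least $1-2e^{-x^2}$.
- **(C2)** If $H$ is centered Gaussian and $\rho$ is its $L^2$ distance, then $\gamma_2\le C\,\mathbb E\sup_t|H_t-H_{t_0}|$ for any $t_0$.
- **(C3)** On a product with the sum metric, $\gamma_2$ is subadditive up to a constant. It is also at most a constant times Dudley's entropy integral.

Suppose $N$ sub-Gaussian processes are given on sets $\mathcal A^1,\dots,\mathcal A^N$, and each vanishes at some point. Then (C1) and a union bound give

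$$\mathbb E\max_{z\le N}\sup_{t\in\mathcal A^z}|H^z_t|\le C\Big(\max_z\gamma_2(\mathcal A^z)+\sqrt{\log N}\max_z\operatorname{diam}\mathcal A^z\Big). \tag{A.1}$$

For $z$ in the range of $Q$, we call $T_z=\{j:\bar j=z\}\cup\{z\}$ the cell of $z$.

**Step (i).** We begin with the combinatorial inequality.

**Lemma A.1.** Let $x,y$ be permutations of $\{1,\dots,M\}$. Let $I_a$ be the number of $b$ with $(x_a-x_b)(y_a-y_b)<0$. Then $|I|\le11|x-y|$.

***Proof.*** Put $D_a=|x_a-y_a|$, and let $J_a$ be the set of integers between $x_a$ and $y_a$, endpoints included. If $a$ and $b$ are discordant, then $J_a$ meets $J_b$.

If $J_b$ meets $J_a$ and $D_b\le D_a$, then $x_b$ lies within $D_a$ of $J_a$. There are at most $3D_a+1$ such indices $b$, including $a$ itself. If $J_b$ meets $J_a$ and $D_b>D_a$, then $J_b$ contains $x_a$ or $y_a$. Writing $p(t)=\#\{b:D_b\ge1,\ t\in J_b\}$, we obtain

$$I_a\le3D_a+p(x_a)+p(y_a).$$

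Now charge each intersecting pair of intervals to its longer member:

$$\sum_tp(t)^2=\sum_{a,b:\,D_a,D_b\ge1}|J_a\cap J_b|\le2\sum_{a:\,D_a\ge1}(D_a+1)(3D_a+1)\le16|D|^2 .$$

Since $x$ and $y$ are permutations, $|I|\le3|D|+4|D|+4|D|$. □

**Step (ii).** Take $2n$ independent observations, paired as $(i,n+i)$. The sign $\varepsilon_i$ decides which member of pair $i$ goes to $A$ and which to $B$. Define

$$H_s=\sqrt n\{\widehat u_s(A)-\widehat u_s(B)\}.$$

For each value of $\varepsilon$, the halves are independent samples of size $n$. By Jensen's inequality, the left side of (2.2) is at most $\mathbb E\sup_s|H_s-H_{\bar s}|$.

Condition on the $2n$ observations. Let $R_{\cdot j}\in\mathbb R^{2n}$ be the vector of ranks in coordinate $j$, divided by $2n$. Each $H_s$ is odd in $\varepsilon$ and hence centered.

Fix $s=(j_t)_{t\le k}$ and $s'=(j'_t)_{t\le k}$. Call a pair of observations *bad* if $j_t$ and $j'_t$ order it differently for some $t$. Let $I_a$ count the bad pairs containing observation $a$. By Lemma A.1,

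$$|I|\le Cn^{3/2}\rho(s,s'),\qquad \rho(s,s')=\sum_{t\le k}\|R_{\cdot j_t}-R_{\cdot j'_t}\|_{2n}.$$

The difference $\Phi_s-\Phi_{s'}$ is bounded by $2$ and vanishes on every $m$-set without a bad pair. In a half containing $a$, the proportion of $m$-sets that contain both $a$ and a bad pair is at most

$$(m/n)^2I_a+(m/n)^3\sum_bI_b .$$

The two terms correspond to bad pairs that do and do not contain $a$. Flipping $\varepsilon_i$ therefore changes $H_s-H_{s'}$ by at most

$$c_i=Cn^{-3/2}\Big(I_i+I_{n+i}+n^{-1}\sum_bI_b\Big).$$

Thus $(\sum_ic_i^2)^{1/2}\le C\rho(s,s')$. By the bounded differences inequality, $H$ is sub-Gaussian for $C\rho$.

Apply (A.1) to the $N^k$ products of cells. Bound their $\gamma_2$ functionals by (C3) and (C2), and average over the data. This gives

$$\mathbb E\sup_s|H_s-H_{\bar s}|\le C\,\mathbb E\sup_j\Big|\frac1{\sqrt{2n}}\sum_{i=1}^{2n}g_i(R_{ij}-R_{i\bar j})\Big|+C\sqrt{\log N}\,\mathbb E\sup_j\|R_{\cdot j}-R_{\cdot\bar j}\|_{2n}. \tag{A.2}$$

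**Step (iii).** It remains to pass from ranks to grades. We state the result for a sample of size $n$. Let $\widehat F_j$ be the empirical distribution function of $V_{1j},\dots,V_{nj}$, so that $R_{ij}=\widehat F_j(V_{ij})$.

**Lemma A.2.** With $\Delta_n=\Delta_n(Q)$,

$$\mathbb E\sup_j\Big|\frac1{\sqrt n}\sum_{i=1}^ng_i(R_{ij}-R_{i\bar j})\Big|+\sqrt{\log N}\,\mathbb E\sup_j\|R_{\cdot j}-R_{\cdot\bar j}\|_n\le C\Delta_n .$$

***Proof.*** *(a) The empirical radius.* Let $\widehat r=\sup_j\|V_{\cdot j}-V_{\cdot\bar j}\|_n$. The map $x\mapsto x^2$ is Lipschitz on $[-1,1]$. Symmetrization and contraction therefore give $\mathbb E\widehat r^{\,2}\le r^2+C\omega_n/\sqrt n$. Young's inequality gives

$$\Big(\frac{\omega_n\log N}{\sqrt n}\Big)^{1/2}\le\omega_n+\frac{\log N}{\sqrt n},\qquad \Big(\frac{\omega_n}{\sqrt n}\Big)^{1/4}\le\omega_n+n^{-1/6}.$$

Hence

$$\sqrt{\log N}\,\mathbb E\widehat r+\mathbb E\sqrt{\widehat r}\le C\Delta_n. \tag{A.3}$$

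*(b) Lipschitz functions of the grades.* Let $\mathcal L$ be the class of 1-Lipschitz functions on $[0,1]$ that vanish at $0$. Put $x_i(j,\varphi)=\varphi(V_{ij})-\varphi(V_{i\bar j})$ and

$$\Omega=\mathbb E\sup_{j,\,\varphi\in\mathcal L}\Big|\frac1{\sqrt n}\sum_ig_ix_i(j,\varphi)\Big|.$$

Given the data, the process $n^{-1/2}\sum_ig_i\{\varphi(V_{ij})-\varphi(V_{iz})\}$ on $T_z\times\mathcal L$ is sub-Gaussian for

$$\|V_{\cdot j}-V_{\cdot j'}\|_n+2\min\{\widehat r,\|\varphi-\varphi'\|_\infty\}.$$

The diameter is at most $4\widehat r$. The metric entropy of $\mathcal L$ at scale $\eta$ is at most $C/\eta$, so the second summand contributes at most $C\sqrt{\widehat r}$ to $\gamma_2$. By (C2), the first summand contributes at most $C\omega_n$ in expectation, simultaneously over all cells. Now (A.1) and (A.3) give $\Omega\le C\Delta_n$.

All grades have the same law, so each $x_i(j,\varphi)$ is centered. Set

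$$\Xi=\sup_{j,\varphi}\Big|\frac1n\sum_ix_i(j,\varphi)\Big|+\sup_{j,\varphi}\Big|\frac1n\sum_i|g_i|x_i(j,\varphi)\Big|.$$

Symmetrization yields $\mathbb E\Xi\le C\Omega/\sqrt n\le C\Delta_n/\sqrt n$. By Kantorovich duality,

$$\int|\widehat F_j-\widehat F_{\bar j}|\le\Xi\qquad\text{for all }j. \tag{A.4}$$

*(c) Regularity of the centers.* Let $a_i=1+|g_i|$ and $\bar a=n^{-1}\sum_ia_i$. Let $\mu_z$ put mass $a_i/n$ at $V_{iz}$. Define

$$\kappa=\max_z\sup_J\{\mu_z(J)-7|J|\}>0,$$

where $z$ runs over the range of $Q$, and $J$ over intervals, of length $|J|$. Since $\mathbb Ee^{a_i}\le8$, we have $\mathbb E\exp\{n\mu_z(J)\}\le\exp(7n|J|)$.

Every interval in $[0,1]$ lies in one of at most $n^2$ intervals with endpoints in $n^{-1}\mathbb Z$, at a cost of $2/n$ in length. A union bound gives $\mathbb P\{n\kappa>14+\log(n^2N)+x\}\le e^{-x}$. Therefore

$$\mathbb E(\kappa\bar a)\le C(\mathbb E\kappa^2)^{1/2}\le C\log(2nN)/n\le C\Delta_n/\sqrt n. \tag{A.5}$$

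For $v\in\mathbb R$, let $\widetilde F_z(v)=\inf_{v'}\{\widehat F_z(v')+7|v-v'|\}$. This function is 7-Lipschitz with values in $[0,1]$. Because $a_i\ge1$, we have $0\le\widehat F_z-\widetilde F_z\le\kappa$. The difference vanishes outside $[0,2]$.

*(d) A Lipschitz majorant.* Fix $j$, and put $z=\bar j$ and $f=\widehat F_j-\widetilde F_z$. By (A.4), $\int|f|\le\Xi+2\kappa$. Define

$$\psi(v)=\sup_{v'}\big(|f(v')|-7|v-v'|\big)_+ .$$

Then $\psi$ is 7-Lipschitz and $\psi\ge|f|$.

For $t>0$, the set $\{\psi>t\}$ is the union of the open intervals with center $v'$ and radius $(|f(v')|-t)/7$, over all $v'$ with $|f(v')|>t$. The function $f(v)+7v$ is nondecreasing. Hence $|f|>t$ on the right half of such an interval if $f(v')>0$, and on its left half if $f(v')<0$. Vitali's covering lemma gives $|\{\psi>t\}|\le6|\{|f|>t\}|$. Integrating in $t$,

$$\int\psi\le6(\Xi+2\kappa).$$

Partition the line into intervals of length $\kappa$. Each has $\mu_z$-mass at most $8\kappa$, and on each $\psi$ exceeds its average by at most $7\kappa$. So $\int\psi\,d\mu_z\le8\int\psi+7\kappa\bar a$. The definition of $\Xi$ is uniform over Lipschitz functions, and so it applies to the random function $\psi$. It follows that

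$$\frac1n\sum_ia_i|f(V_{ij})|\le\frac1n\sum_ia_i\psi(V_{ij})\le\int\psi\,d\mu_z+7\Xi\le C(\Xi+\kappa\bar a). \tag{A.6}$$

*(e) Conclusion.* With $z=\bar j$, write

$$R_{ij}-R_{iz}=\{\widetilde F_z(V_{ij})-\widetilde F_z(V_{iz})\}+E_{ij},\qquad E_{ij}=f(V_{ij})+(\widetilde F_z-\widehat F_z)(V_{iz}).$$

Let $\mathcal E=\sup_jn^{-1}\sum_ia_i|E_{ij}|$. By (A.5), (A.6) and the bound on $\mathbb E\Xi$, we have $\mathbb E\mathcal E\le C\Delta_n/\sqrt n$. The first term in the lemma is therefore at most $7\Omega+\sqrt n\,\mathbb E\mathcal E\le C\Delta_n$.

Since $|E_{ij}|\le2$, we also have $\|R_{\cdot j}-R_{\cdot z}\|_n\le7\widehat r+\sqrt{2\mathcal E}$. By (A.3), the second term is at most

$$C\Delta_n+C\big(\Delta_n\log N/\sqrt n\big)^{1/2}\le C\Delta_n .\qquad\square$$

Lemma A.2 at sample size $2n$ and (A.2) prove (2.2). For (2.1), take $Q$ constant. Then $N=1$, $r\le1$ and $\omega_n\le2w_n$, so $\Delta_n(Q)\le Cw_n$. The single remaining statistic $\widehat u_{\bar s}$ has variance at most $m/n$. This proves (2.1). □

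## Appendix B. Proofs of the Remaining Results

We use the standard multiplier inequality. Let $x_i$ be independent, identically distributed bounded processes, and let $b_n=n^{-1/2}\mathbb E\|\sum_{i\le n}\varepsilon_ix_i\|$ for a supremum seminorm. Writing $|g_i|=\int_0^\infty\mathbb 1\{|g_i|>t\}\,dt$ gives

$$n^{-1/2}\,\mathbb E\Big\|\sum_{i\le n}g_ix_i\Big\|\le\int_0^\infty\mathbb E\big[b_{K_t}\sqrt{K_t/n}\big]\,dt, \tag{B.1}$$

where $K_t$ is binomial with parameters $n$ and $\mathbb P(|g_1|>t)$. The right side is at most $C\sup_nb_n$. By dominated convergence, its upper limit is at most $C\limsup_nb_n$.

### B.1. Proof of Corollary 2.2

Let $Q_\eta$ map $T$ to a minimal $\eta$-net for the $L^2$ distance of the grades. The Gaussian limit of the empirical process has uniformly continuous paths. Hence $\eta^2\log N\to0$ as $\eta\to0$ (Ledoux and Talagrand, 1991, Corollary 3.19).

A Donsker class is asymptotically bounded and equicontinuous in mean, also after symmetrization (van der Vaart and Wellner, 1996, Section 2.3). By (B.1), $w<\infty$ and $\lim_{\eta\to0}\limsup_n\omega_n=0$. Thus $\lim_{\eta\to0}\limsup_n\Delta_n(Q_\eta)=0$.

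Inequality (2.2) now gives asymptotic tightness. The finite-dimensional distributions converge by Hoeffding's central limit theorem. □

### B.2. Proofs of Theorems 2.3 and 2.5

Write $\|\cdot\|$ for the supremum over $S$. Let $M_n^0$ be $M_n$ with each $\widehat u_a$ replaced by $\widehat u_a-u_a$. Under $\mathbf H_0$ we have $M_n^0=M_n$.

*Level of $\mathrm T^0_\alpha$.* A U-statistic is the average of its values over all half-samples, and these values have a common law. Also, $A$ and $B$ are independent given the coins. Two applications of Jensen's inequality give

$$\mathbb EM_n^0\le\sqrt n\,\mathbb E\|(\widehat u_1(A)-u_1)-(\widehat u_2(A)-u_2)\|\le2\,\mathbb EM^*.$$

Changing one observation in sample $a$ changes each of $M_n^0$ and $M^*$ by at most $2m\sqrt n/n_a$. The squared differences of $M_n^0\pm2M^*$ therefore sum to at most $72m^2$. Hence $\mathbb P(M_n^0-2M^*>t)\le\exp\{-t^2/(36m^2)\}$, which proves the claim.

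*Power.* The bound on $e$ is (2.1) for the half-samples. Both $\mathbb EM_n^0$ and $\mathbb EM^*$ are at most $e$.

Let $\mu^*$ be the mean of $M^*$ given the data. One coin changes $M^*$ by at most $4m\sqrt n/n_a$, so $c^*(\alpha)\le\mu^*+3m\sqrt{\log(1/\alpha)}$. By bounded differences, each of $M_n^0+2M^*$ and $M_n^0+\mu^*$ is below $3e+6m\sqrt{\log(1/\beta)}$ with probability at least $1-\beta$. Theorem 2.5 follows, since $M_n\ge\sqrt n\|u_1-u_2\|-M_n^0$.

*Size of $\mathrm T_\alpha$.* Constants may now depend on $K$ and $\sigma$. We use three known results.

1. A bounded, completely degenerate U-statistic $U$ of order $i$ satisfies $\mathbb P(n^{i/2}|U|>t)\le C\exp(-ct^{2/i})$ (Arcones and Giné, 1993, Proposition 2.3).
2. Consider a sum of independent centered vectors in $\mathbb R^q$, each bounded by $\delta$ in maximum norm, and suppose the coordinates of the sum have unit variance. Let $G$ be centered Gaussian with the same covariance. The probabilities of any rectangle under the two laws differ by at most $C\delta\log(eq)\,\mathbb E\|G\|_\infty$ (He and Cheng, 2026, Theorem 1.1).
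3. If a centered Gaussian vector $G$ has all variances at least $v$, then $\mathbb P(\|G\|_\infty\in J)\le4|J|\,\mathbb E\|G\|_\infty/v$ for every interval $J$ (He and Cheng, 2026, Lemma 3.1).

We may assume $\gamma:=\bar w\Delta\le1$. Choose quantizers $Q_1,Q_2$ that attain the infima in $\Delta$ within a factor of two. Group the elements of $S$ by the value of $(Q_1s,Q_2s)$, and keep one element of each group. The resulting set $S_0$ has size $q$ with $\log(eq)\le C\sqrt n\,\Delta\le C\sqrt n$.

On $S_0$, define

$$\Lambda=\frac{m\sqrt n}{n_1}\sum_ih_1(\boldsymbol X_i)-\frac{m\sqrt n}{n_2}\sum_ih_2(\boldsymbol Y_i).$$

Let $\Lambda^*$ be the same sum with the signs reversed for observations in half $B$. Let $\Lambda^{**}$ and $M^{**}$ be the versions of $\Lambda^*$ and $M^*$ built from a second, independent set of coins.

Apply (2.2) to the full samples and to the halves to replace $S$ by $S_0$. On $S_0$, result 1 and a union bound control the higher Hoeffding components by $C\log(eq)/\sqrt n$. Thus, under $\mathbf H_0$,

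$$\mathbb E\big|M_n-\|\Lambda\|_\infty\big|+\mathbb E\big|M^*-\|\Lambda^*\|_\infty\big|\le C\Delta. \tag{B.2}$$

The vectors $\Lambda$, $\Lambda^*$ and $\Lambda^{**}$ have a common covariance, and the last two are uncorrelated. Let $G$ be centered Gaussian with this covariance. Its variances are at least $\sigma^2/K$. Letting the sample size tend to infinity in (2.1) gives $\mathbb E\|G\|_\infty\le C\bar w$. By result 3, the distribution function $F$ of $\|G\|_\infty$ is $C\bar w$-Lipschitz.

Both $\Lambda$ and $(\Lambda^*,\Lambda^{**})$ are sums, over pairs of observations, of independent centered vectors bounded by $C/\sqrt n$. After standardization, result 2 applies to them with error at most $C\gamma$. Combine this with (B.2) and Markov's inequality at level $\sqrt{\Delta/\bar w}$. Uniformly in $t$,

$$|\mathbb P(M_n\le t)-F(t)|+|\mathbb P(M^*\le t)-F(t)|+|\mathbb P(M^*\le t,\,M^{**}\le t)-F(t)^2|\le C\sqrt\gamma .$$

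We finish with the two-replicate argument of Hoeffding (1952). If $F^*$ is the distribution function of $M^*$ given the data, the last display gives $\mathbb E\{F^*(t)-F(t)\}^2\le C\sqrt\gamma$.

For $\eta>0$, let $t_\pm$ be the $(1-\alpha\pm\eta)$-quantiles of $F$, with $t_+=\infty$ or $t_-=-\infty$ if the level is outside $(0,1)$. By Chebyshev's inequality, $t_-\le c^*(\alpha)\le t_+$ except with probability $C\sqrt\gamma/\eta^2$. The size error is therefore at most $\eta+C\sqrt\gamma+C\sqrt\gamma/\eta^2$. Take $\eta=\gamma^{1/6}$. □

### B.3. Proof of Theorem 3.1

The upper bound and sufficiency follow from Theorem 2.1 and Corollary 2.2.

For the converses, split $2n$ observations into two fixed halves $A,B$. The average of $\Phi-\tau$ over the $n^2$ cross pairs equals

$$n^{-2}\Big\{\tbinom{2n}2(\widehat\tau^{(2n)}-\tau)-\tbinom n2(\widehat\tau(A)-\tau)-\tbinom n2(\widehat\tau(B)-\tau)\Big\},$$

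where the superscript indicates the sample size. Its conditional mean given $A$ is $n^{-1}\sum_{i\in A}h(\boldsymbol X_i)$.

For $j\ne0$, we have $\tau_{0j}=0$ and $h_{0j}=(2V_0-1)(2V_j-1)$. The factor $2V_0-1$ is symmetric, independent of the other grades, and has mean absolute value $1/2$. By Jensen's inequality, for any supremum seminorm in $j\ne0$,

$$\frac1{2n}\,\mathbb E\Big\|\sum_{i\le n}\varepsilon_i(2V_{ij}-1)\Big\|\le2\,\mathbb E\|\widehat\tau^{(2n)}_{0j}\|+\mathbb E\|\widehat\tau^{(n)}_{0j}\|. \tag{B.3}$$

With the supremum norm, (B.3) and (B.1) give $w\le C(1+\sup_n\sqrt n\,\mathbb E\|\widehat\tau-\tau\|_{\max})$. The additive constant can be absorbed, because $|\widehat\tau_{0j}|=1$ when $n=2$.

Now suppose the uniform central limit theorem holds. The variables $\sqrt n\sup_{j\ne0}|\widehat\tau_{0j}|$ are tight and, by bounded differences, have bounded variances. They are therefore bounded in $L^2$. Asymptotic tightness then provides finite partitions of $T\setminus\{0\}$ on which the oscillation of $\sqrt n\,\widehat\tau_{0j}$ is asymptotically as small as we wish in mean. Apply (B.3) with this oscillation as the seminorm. By symmetrization, the empirical process of the grades is asymptotically tight, so the class is Donsker. □

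### B.4. Proof of Theorem 3.2

*Upper bounds.* The grade $V_j$ is the standard normal distribution function evaluated at $Z_j$. Given $g$, the process $\sum_ig_iZ_{ij}$ has the law of $|g|Z_j$. Contraction therefore gives $w\le CW(\Sigma)$, and (2.1) applies.

If $\boldsymbol Z$ is tight, then $\{Z_j\}$ is Donsker, because its normalized sums have the law of $\boldsymbol Z$. A Lipschitz image of this class is again Donsker (van der Vaart and Wellner, 1996, Theorem 2.10.6). Corollary 2.2 then gives the uniform central limit theorem.

*A metric comparison.* Write $Z_j=\langle\Gamma,y_j\rangle$, with $\Gamma$ isonormal and $y_j$ unit vectors. Fix $j_0$ and put $x=y_{j_0}$. Decompose $y_j=\cos\theta_j\,x+v_j$, where $v_j=\sin\theta_j\,e_j$, the unit vector $e_j$ is orthogonal to $x$, and $\theta_j\in[0,\pi]$. We claim that

$$\rho_\pm(v_j,v_l):=\min\{|v_j-v_l|,|v_j+v_l|\}\le C\|h_{j_0j}-h_{j_0l}\|_{L^2}. \tag{B.4}$$

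Work in the span of $x,y_j,y_l$, and give $\Gamma$ the covariance $\mathbf I+t\mathbf B$ with $\mathbf B$ symmetric. Differentiating the density at $t=0$ shows that $\tau_{j_0j}$ has derivative $\mathbb E[h_{j_0j}(\Gamma^\top\mathbf B\Gamma-\operatorname{tr}\mathbf B)]$. Differentiating the arcsine formula shows that the same derivative is $\operatorname{tr}(\mathbf M_j\mathbf B)$, where

$$\mathbf M_j=\frac{\sin\theta_j}{\pi}\Big\{\cos\theta_j\,(xx^\top-e_je_j^\top)+\sin\theta_j\,(xe_j^\top+e_jx^\top)\Big\}.$$

By the Cauchy–Schwarz inequality, $\|\mathbf M_j-\mathbf M_l\|_F\le\sqrt2\,\|h_{j_0j}-h_{j_0l}\|_{L^2}$.

The matrix in braces squares to $xx^\top+e_je_j^\top$, so $|\mathbf M_j|=\pi^{-1}\sin\theta_j\,(xx^\top+e_je_j^\top)$. On symmetric matrices, the absolute value is 1-Lipschitz in Frobenius norm. Restricting to $x^\perp$ gives

$$\pi^2\|\mathbf M_j-\mathbf M_l\|_F^2\ge|v_j|^2+|v_l|^2-2|v_j||v_l|\langle e_j,e_l\rangle^2\ge\rho_\pm(v_j,v_l)^2 .$$

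This proves (B.4).

Next, any set $\mathcal A$ of vectors satisfies

$$\gamma_2(\mathcal A,|\cdot|)\le C\{\gamma_2(\mathcal A,\rho_\pm)+\operatorname{diam}\mathcal A\}, \tag{B.5}$$

with the Euclidean diameter. To see this, take admissible sets $\mathcal A_i$ for $\rho_\pm$. Move each point of $\mathcal A_i\cup-\mathcal A_i$ to an almost nearest point of $\mathcal A$, and use the result as the set of index $i+1$.

*Lower bounds.* Let $(G_j)$ be the Gaussian process that gives the finite-dimensional limits of $\sqrt n(\widehat\tau_{j_0j}-\tau_{j_0j})$. Its $L^2$ distance is $2\|h_{j_0j}-h_{j_0l}\|_{L^2}$. By (B.4), (B.5), (C1), (C2) and Fatou's lemma,

$$W(\Sigma)\le1+\mathbb E\sup_j|\langle\Gamma,v_j\rangle|\le C\Big(1+\mathbb E\sup_j|G_j|\Big)\le C\Big(1+\liminf_n\sqrt n\,\mathbb E\|\widehat\tau-\tau\|_{\max}\Big).$$

Finally, suppose the uniform central limit theorem holds, so that $G$ is tight. As in Section B.1, we can partition $T$ into $N$ cells of radius $\eta$ for the distance of $G$, with $\eta^2\log N\to0$ as $\eta\to0$. By (C2), the largest $\gamma_2$ functional of a cell also tends to zero.

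Split each cell in two, according to the sign that attains $\rho_\pm(v_j,v_z)$ at its center $z$. By (B.4) and (B.5), the resulting sets of vectors $v_j$ have diameter $O(\eta)$ and uniformly vanishing $\gamma_2$ functionals. By (A.1), $(\langle\Gamma,v_j\rangle)_j$ is a limit in mean, in $\ell^\infty(T)$, of finite-dimensional processes. It is therefore tight, and so is $Z_j=\cos\theta_j\,Z_{j_0}+\langle\Gamma,v_j\rangle$. □

### B.5. Proof of Theorem 3.4

*The classes $\mathcal N(W)$ and $\mathcal G(W)$.* The upper bounds follow from Theorems 2.3, 2.5 and 3.2. Since $\mathcal G(W/C)\subset\mathcal N(W)$, it suffices to prove the lower bound for $\mathcal G(W)$. We use the construction of Zhou et al. (2019).

Let $d=\lfloor e^{W^2/4}\rfloor$, so that every $d\times d$ correlation matrix has width at most $W$. Under the null, both samples are $N(0,\mathbf I_d)$. Under the alternative, $Y_1$ has correlation $\varrho=\sqrt{\log d/(4n)}$ with one uniformly chosen other coordinate. The chi-square divergence of this mixture from the null is

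$$\frac{(1-\varrho^2)^{-n}-1}{d-1}\le\frac{\sqrt d}{d-1}.$$

For large $W_0$, the total variation distance is below $1-\alpha-\beta$. The Kendall matrices differ by at least $2\varrho/\pi\ge cW/\sqrt n$.

*The upper bound for $\mathcal M(W)$.* By Theorem 2.5, it suffices to show that $\mathbb E\|\widehat\tau-\tau\|_{\max}\le C(W^2/n)^{1/3}$ for a single sample.

The difference of two independent spherical vectors is spherical. Hence the signs of $\boldsymbol X-\boldsymbol X'$ have the same law as the signs of $\boldsymbol Z\sim N(0,\Sigma)$. Also, $\widehat\tau$ is an average of means over $b=\lfloor n/2\rfloor$ disjoint pairs. For signs $s,s'$ we have $ss'=1-|s-s'|$. Jensen's inequality, symmetrization and contraction now give

$$\mathbb E\|\widehat\tau-\tau\|_{\max}\le C\,\mathbb E\max_j\Big|\frac1b\sum_{i\le b}\operatorname{sign}Z_{ij}\Big|. \tag{B.6}$$

Let $\mathcal S\subset\mathbb R^b$ be the set of vectors whose empirical distribution function is uniformly within $b^{-1/2}$ of the standard normal one. Its Gaussian measure is at least $1-2e^{-2}>1/2$ (Massart, 1990). Let $\Psi$ be the Euclidean distance to $\mathcal S$. Then $\Psi$ is 1-Lipschitz with median zero, so $\mathbb E\Psi(Z_{\cdot j})\le1$.

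We now use an observation of Schechtman (2006). The vectors $x=(Z_{\cdot j}+Z_{\cdot l})/2$ and $y=(Z_{\cdot j}-Z_{\cdot l})/2$ are independent. Given $x$, the function $\Psi(x+y)-\Psi(x-y)$ is odd and 2-Lipschitz in $y$. By Gaussian concentration, $\Psi(Z_{\cdot j})$ is sub-Gaussian for $\|Z_j-Z_l\|_{L^2}$. Hence $\mathbb E\max_j\Psi(Z_{\cdot j})\le CW$ by (C1) and (C2).

A vector $z$ differs from a nearest point of $\mathcal S$ by more than $t$ in at most $\Psi(z)^2/t^2$ coordinates. Its proportion of negative coordinates is therefore within $b^{-1/2}+t+\Psi(z)^2/(bt^2)$ of $1/2$. Optimizing over $t$ and using Jensen's inequality bounds (B.6) by $C(W^2/n)^{1/3}$.

*The lower bound for $\mathcal M(W)$.* Let $\theta=c(W^2/n)^{1/3}$ with $c$ small, and let $d=\lceil e^{3n\theta}\rceil$. Note that $n\theta\ge cW_0^2$. For independent standard normal variables $\Gamma_0,\dots,\Gamma_d$, put

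$$Z_0=\Gamma_0,\qquad Z_j=\cos(\pi\theta)\Gamma_0+\sin(\pi\theta)\Gamma_j,\quad1\le j\le d .$$

Under the null, both populations have this latent law. Under the alternative, $\theta$ is replaced by $\theta/2$ at one uniformly chosen index $J$ in the second population. Then $\tau_{0J}$ changes from $1-2\theta$ to $1-\theta$. All latent widths are at most $1+\pi\theta\sqrt{2\log(2d)}\le W$.

First suppose that we observe only the values $\Gamma_{i0}$ and the signs of the $Z_{ij}$. Given $(\Gamma_{i0})_i$, the events $\{\operatorname{sign}Z_{ij}\ne\operatorname{sign}Z_{i0}\}$ are independent. Their probabilities $p_i$ satisfy $p_i\le1/2$ and $\mathbb Ep_i=\theta$. In the altered column these probabilities become $p_i'\le p_i$.

The likelihood ratios of different columns are conditionally independent with mean one. The chi-square divergence of the mixture is thus at most

$$\frac1d\,\mathbb E\prod_{i\le n}\Big(1+\frac{(p_i-p_i')^2}{p_i(1-p_i)}\Big)\le\frac{(1+2\theta)^n}d\le e^{-n\theta}. \tag{B.7}$$

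It remains to choose a radial law and margins that hide the magnitudes $|Z_{ij}|$. For a large integer $L$, let $\xi=\exp(10L\nu)$, with $\nu$ uniform on $\{1,\dots,L\}$ and independent of $\boldsymbol Z$. Draw independent variables $b_{jt}$ uniformly from $[0,L]$, for $0\le j\le d$ and $1\le t\le L$. Define

$$\chi_j(x)=x+b_{jt}\qquad\text{when }|x-10Lt|\le L .$$

Interpolate linearly between these intervals, and extend with slope one beyond them. Each $\chi_j$ is a strictly increasing bijection of $\mathbb R$. Therefore

$$Y_j=\operatorname{sign}(Z_j)\exp\{\chi_j(\log|\xi Z_j|)\}$$

has a law in $\mathcal M(W)$ for every value of $(b_{jt})$. We use this prior on the margins under both hypotheses. The first sample is generated independently from the null construction.

Keep $n$ and $d$ fixed and let $L\to\infty$. With probability tending to one, the labels $\nu_1,\dots,\nu_n$ are distinct and every $\big|\log|Z_{ij}|\big|$ is at most $\sqrt L$. On this event,

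$$\log|Y_{ij}|=10L\nu_i+b_{j\nu_i}+\log|Z_{ij}|,$$

and the variables $b_{j\nu_i}$ are independent. Deleting the last term changes the conditional joint law by at most $n(d+1)/\sqrt L$ in total variation. So, up to a vanishing error, the data are a randomization of the signs that is the same under both hypotheses.

By (B.7), for large $W_0$ and $L$, the two mixtures are at total variation distance less than $1-\alpha-\beta$. No level-$\alpha$ test then has power $1-\beta$ at separation $\theta$. □
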